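\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\newtheorem{coro}[subsection]{{\bf Corollary}}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Factors of generalized Hermite-Laguerre polynomials]{Factors of generalized Hermite-Laguerre polynomials with an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a rational number $q>-1$ of denominator $d$ and integers $a_0,\ldots,a_n$ with $|a_0a_n|=1$, consider the generalized Hermite-Laguerre polynomial
\begin{align*}
G_q(x)=\sum^n_{j=0}a_j(n+q)(n-1+q)\cdots (j+1+q)d^{n-j}x^j.
\end{align*}
Theorems of Schur and his successors exclude a factor of degree $k$ when $d$ is small and $q$ is not much larger than $k$. We exclude it for all large $k\le n/2$ when $d\le k^{1/2-\ep}$ and $q$ is at most any fixed power of $k$. Consequently, for all $n$, $q$ and $a_j$, the polynomial $G_q(x)$ has an irreducible factor of degree at least $n-C(d^{2+\ep}+|q|^{\ep})$, where $C$ is effective and depends only on $\ep$. The main step is an extension of Sylvester's theorem, which gives primes dividing a block of terms of an arithmetic progression but not dividing an earlier block. We also show that the linear factors left undecided by Laishram and Shorey for $d=3, 4$ do occur.
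\end{abstract}

\maketitle

\section{Introduction}

The generalized Laguerre polynomial of degree $n$ with parameter $q$ is
\begin{align*}
L^{(q)}_n(x)=\sum^n_{j=0}\binom{n+q}{n-j}\frac{(-x)^j}{j!}.
\end{align*}
Throughout this paper $q=\frac{\al}{d}>-1$ is rational, with $d\ge 1$ and $\gcd(\al, d)=1$. For $j\ge 1$ put
\begin{align*}
t_j=\al+jd=d(q+j), \qquad \Delta_j=t_1t_2\cdots t_j,
\end{align*}
and let $\Delta_0=1$. The $t_j$ are positive integers coprime to $d$. To any integers $a_0, \ldots, a_n$ with $a_0a_n\neq 0$ is attached the \emph{generalized Hermite-Laguerre polynomial}
\begin{align*}
G_q(x)=\sum^n_{j=0}a_j\,t_{j+1}t_{j+2}\cdots t_n\,x^j=\Delta_n\sum^n_{j=0}a_j\frac{x^j}{\Delta_j}.
\end{align*}
The choice $a_j=(-1)^j\binom{n}{j}$ gives $d^nn!L^{(q)}_n(x/d)$, and the Hermite polynomials arise from $G_{\pm 1/2}(x^2)$. When $d=1$, the polynomial $G_q(x)$ is a constant multiple of $\sum a_jx^j/(j+q)!$. The problem is to decide which degrees $k\le n/2$ a factor of $G_q(x)$ over $\Q$ can have, when $|a_0a_n|=1$ and nothing is assumed about the other $a_j$.

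Schur \cite{schur} solved it for $q\in\{0, 1, \pm\frac12\}$. Filaseta, Finch and Leidy \cite{FFL} studied further integers $q$. Shorey and Tijdeman \cite{ST} showed that, apart from an explicit finite list, there is no factor of degree $k\ge 2$ if $q$ is an integer with $0\le q\le 3k/2$. Laishram and Shorey treated half-integers $q$ up to about $k$ in \cite{GHL1}, and the denominators $3$ and $4$ with $|q|<1$ in \cite{GHL1}, \cite{GHL2} and \cite{GHL3}. The recent work of Weinbaum \cite{Wei} also uses a bound for $k$ which is linear in $q$. For the narrower class in which $\binom nj$ divides $a_j$, and for the Laguerre polynomials themselves, see \cite{FL}, \cite{LNS} and \cite{DDLN}.

For large $k$, the usual way of excluding a factor of degree $k$ is to show that
\begin{align*}
\Delta'=t_{n-k+1}t_{n-k+2}\cdots t_n
\end{align*}
has a prime divisor larger than $t_k$. For consecutive integers exceeding $k^{3/2}$, the work of Jutila \cite{Jut}, Ramachandra and Shorey \cite{RS} and Shorey \cite{Sho} gives a prime divisor $\gg k\log k\log_2k/\log_3k$. Here $\log_2=\log\log$ and $\log_3=\log\log\log$. To replace this by $k^{1+\ep}$ is an open problem of Erd\H{o}s. As far as we know, the published results on $G_q(x)$ which hold for all $n$ are accordingly confined to $t_k\le k^{1+o(1)}$. We get around this obstacle and prove

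\begin{theorem}\label{main}
For every $\ep>0$ there is an effectively computable $C=C(\ep)$ with the following property. Let $q>-1$ be rational with denominator $d$, let $n, \ell\ge 1$ and let $|a_0a_n|=1$. Then $G_q(x^\ell)$ has an irreducible factor of degree at least
\begin{align*}
\ell\left(n-C(d^{2+\ep}+|q|^{\ep})\right).
\end{align*}
\end{theorem}

Theorem \ref{main} is a consequence of the next result, which is more precise and allows other values of $a_0$ and $a_n$.

\begin{theorem}\label{general}
There are absolute constants $c>0$ and $\eta>0$, and for $0<\ep<\frac14$ an effectively computable $k_0(\ep)$, with the following property. Let
\begin{align}\label{basic}
k\ge k_0(\ep), \qquad n\ge 2k-1, \qquad d\le k^{\frac12-\ep},
\end{align}
and assume that at least one of the inequalities
\begin{align}
q&\le k^{c\log_2k/(\log_3k)^2}, \label{qsmall}\\
n+q&\le \exp\left((\log k)^{\frac32-\ep}\right) \label{nsmall}
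\end{align}
holds. Suppose that the product of the primes $p>k$ dividing $a_0a_n$ is less than $e^{\eta k}$. Then, for every $\ell\ge 1$, the polynomial $G_q(x^\ell)$ has no factor with degree in $[\ell k-\ell+1, \ell k]$.
\end{theorem}

The exponent in \eqref{qsmall} tends to infinity with $k$, and under \eqref{qsmall} there is no upper bound on $n$.

The proof does not ask for a large prime divisor of $\Delta'$. With $q$ and $k$ given, we call a prime $p$ \emph{good} if
\begin{align*}
\nu_p(\Delta_j)<\frac jk \quad {\rm for \ all} \ j\ge 1,
\end{align*}
where $\nu_p$ is the $p$-adic valuation, and \emph{bad} otherwise. A good prime does not divide $\Delta_k$. Let $S$ be the sum of $\log p$ over the good primes $p>k$ which divide $\Delta'$. Our main arithmetical result is as follows.

\begin{theorem}\label{primes}
Assume \eqref{basic} and one of \eqref{qsmall} and \eqref{nsmall}. Then $S\ge \eta k$.
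\end{theorem}

Taking $d=1$, $q=u$ and $n=m+k-u$, we get a statement about consecutive integers. Its case $u=0$ is Sylvester's theorem for large $k$.

\begin{coro}
Let $A>0$ and let $k$ be sufficiently large in terms of $A$. If $u$ and $m$ are integers with $0\le u\le k^A$ and $m\ge u+k$, then some prime divides $(m+1)\cdots(m+k)$ and does not divide $(u+1)\cdots(u+k)$.
\end{coro}

We do not know whether the term $d^{2+\ep}+|q|^{\ep}$ in Theorem \ref{main} can be replaced by a constant. It cannot be omitted. Theorems 2 and 3 of \cite{GHL3} allow a linear factor in five infinite families, and it is asked there whether such factors exist. They do.

\begin{theorem}\label{linear}
Let $n\ge 3$ and suppose that $(q, t_n)$ is one of
\begin{align*}
\left(\tfrac13, 2^a\right), \quad \left(\tfrac23, 2^a5^{b+1}\right), \quad \left(-\tfrac14, 3^a\right), \quad \left(\tfrac14, 3^a5^b\right), \quad \left(\tfrac34, 7^a\right)
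\end{align*}
with integers $a, b\ge 0$. Then for any $a_0, a_n$ there are integers $a_1, \ldots, a_{n-1}$ such that $G_q(x)$ has a linear factor, and so $G_q(x^d)$ has a factor of degree $d$.
\end{theorem}

Section 2 collects preliminary results and Section 3 deals with Newton polygons. Theorem \ref{primes} is proved in Sections 4 and 5, Theorems \ref{general} and \ref{main} in Section 6, and Theorem \ref{linear} in Section 7.

The proof of Theorem \ref{primes} joins two arguments whose ranges overlap. Under \eqref{nsmall} we look mainly at primes of size about $1000k$. Whether such a prime divides $\Delta'$ and $\Delta_k$ is decided by two fractional parts, and we study their joint distribution. The use of Vinogradov's method in such questions goes back to Jutila \cite{Jut}. Our treatment is closest to that of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}, who compare the prime factors of two equal binomial coefficients. To reach large $d$ we insert an arbitrary periodic weight in the exponential sum. Where there is too little oscillation for this, we mostly compare the amounts of primes in the two blocks, as is done for small $k$ in \cite{GHL2}. For larger $n$, a failure of Theorem \ref{primes} would force many terms of $\Delta'$ to have very few large prime factors. We then choose two terms whose prime factors are pairwise close and apply a lower bound for linear forms in logarithms. This device is due to Ramachandra and Shorey \cite{RS}; see also \cite{RST}.

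\section{Preliminaries}

The letter $p$ denotes a prime. We write $e(x)=e^{2\pi ix}$, $\{x\}$ for the fractional part of $x$ and $\|x\|$ for the distance from $x$ to $\Z$. Implied constants are effective and depend at most on $\ep$. From now until the end of Section 5, $k$ is sufficiently large in terms of $\ep$.

The first lemma is the classical argument of Sylvester and Erd\H{o}s.

\begin{lemma}\label{erdos}
Let $\Pi$ be a product of $j$ consecutive terms of the sequence $t_1, t_2, \ldots$ and let $t$ be one of these terms with $\nu_p(t)$ maximal. Then
\begin{align*}
\nu_p(\Pi/t)\le \nu_p((j-1)!)\le \frac{j-1}{p-1}.
\end{align*}
If $p\nmid d$, we also have $\nu_p(\Pi)\ge \nu_p(j!)$.
\end{lemma}

\begin{proof}
We may assume that $p\nmid d$. If $t=t_h$, then $\nu_p(t_i)\le \nu_p(i-h)$ for the other terms $t_i$, and the product of the numbers $|i-h|$ divides $(j-1)!$. For the last assertion, at least $\lfloor j/p^r\rfloor$ of the terms are divisible by $p^r$, for each $r$.
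\end{proof}

For a term $t$ of $\Delta'$, let $s(t)$ be its largest divisor composed of primes $\le 2k$. For each $p\le 2k$ remove a term of $\Delta'$ with maximal $\nu_p$. By Lemma \ref{erdos}, the set $\mathcal T$ of remaining terms satisfies
\begin{align}\label{T}
|\mathcal T|\ge k-\pi(2k), \qquad \prod_{t\in \mathcal T}s(t)\le (k-1)!\le k^k.
\end{align}
Note also that a prime dividing $t_i$ and $t_j$ divides $i-j$. In particular, a prime $p>k$ divides at most one term of $\Delta'$.

\begin{lemma}\label{radical}
For $n\ge 2k-1$ we have
\begin{align*}
\sum_{p>2k, \ p|\Delta'}\log p\ge k\min\left(\log\frac{t_n}{k}, \ \frac12\log k\right)-O(k).
\end{align*}
\end{lemma}

\begin{proof}
Every term of $\Delta'$ exceeds $t_n/2$. If $t_n\le 4k^2$, then each $t/s(t)$ is $1$ or a prime. By \eqref{T} the sum is then at least $|\mathcal T|\log(t_n/2)-k\log k=k\log(t_n/k)-O(k)$. If $t_n>4k^2$, then \eqref{T} shows that $t=s(t)$ for at most $k/2$ elements of $\mathcal T$. Each of the others contributes at least $\log k$.
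\end{proof}

Next we recall Page's form of the prime number theorem for arithmetic progressions, see \cite[Corollaries 11.12 and 11.17]{MV}.

\begin{lemma}\label{page}
There is an absolute constant $c_0>0$ such that for $x\ge 2$ and $\gcd(b, d)=1$,
\begin{align*}
\sum_{p\le x, \ p\equiv b \, ({\rm mod} \, d)}\log p=\frac{x}{\varphi(d)}-\frac{\chi(b)x^\beta}{\varphi(d)\beta}+O\left(xe^{-c_0\sqrt{\log x}}\right).
\end{align*}
The second term is present only if there is an exceptional character $\chi$ modulo $d$. This character is real and non-principal, and its exceptional zero $\beta$ satisfies $1-\beta\gg d^{-1/2}(\log d)^{-2}$.
\end{lemma}

The following estimate is Waldschmidt's \cite[Theorem 9.1 and Proposition 9.18]{Wal} with $D=1$ and $E^*=E$. For a positive rational number $a/b$ in lowest terms, $h(a/b)=\log\max(a, b)$.

\begin{lemma}\label{logs}
Let $\xi_1, \ldots, \xi_m$ be multiplicatively independent positive rational numbers and $b_1, \ldots, b_m$ positive integers. Let $A$, $B$ and $E\ge e$ be real numbers such that, for all $i$,
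\begin{align*}
\log A\ge \max\left(h(\xi_i), \ E|\log \xi_i|, \ \log E\right), \qquad B\ge \max\left(b_i, \ E, \ \frac{\log A}{\log E}\right).
\end{align*}
Then
\begin{align*}
\log|b_1\log\xi_1+\cdots+b_m\log\xi_m|>-2^{26m}m^{3m}\left(\frac{\log A}{\log E}\right)^m\log B.
\end{align*}
\end{lemma}

We also need two estimates for exponential sums.

\begin{lemma}\label{integers}
Let $\kappa\in\{1, 2\}$, $0\le \beta<1$, $M\ge 3$, and let $I\subseteq [M, 2M]$ be an interval. Let $Y\neq 0$ be real and suppose that $F=|Y|/M^\kappa$ is at most $\exp((\log M)^{\frac32-\ep})$. Then
\begin{align*}
\sum_{x\in I\cap\Z}e\left(\frac{Y}{(x+\beta)^\kappa}\right)\ll \frac MF+\frac{M}{(\log M)^{20}}.
\end{align*}
\end{lemma}

\begin{proof}
On $[M, 2M]$ the function $f(x)=Y(x+\beta)^{-\kappa}$ satisfies
\begin{align}\label{deriv}
20^{-j^3}F\le \frac{x^j}{j!}|f^{(j)}(x)|\le 20^{j^3}F \quad {\rm for \ all} \ j\ge 1.
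\end{align}
Van der Corput's estimate \cite[Theorem 2.9]{GK} states that the sum is $\ll F^{1/30}M^{5/6}+M/F$ whenever $|f^{(j)}|\asymp FM^{-j}$ for $1\le j\le 5$. This suffices if $F\le M^4$. Vinogradov's estimate \cite[Theorem 8.25]{IK} states that, under \eqref{deriv} and $F\ge M^4$, the sum is $\ll M\exp(-2^{-18}(\log M)^3(\log F)^{-2})$. By our assumption on $F$, this is at most $M\exp(-2^{-18}(\log M)^{2\ep})$.
\end{proof}

For $d=1$ the next lemma follows from \cite[Proposition 1.13]{MRSTT}.

\begin{lemma}\label{overprimes}
Let $T$ be large in terms of $\ep$ and let $d\le T^{\frac12-\ep}$. Let $\psi$ be a function on $\Z$ of period $d$ with $|\psi|\le 1$. If $X$ is real and
\begin{align*}
T(\log T)^{20}\le |X|\le \exp\left((\log T)^{\frac32-\frac{\ep}{2}}\right),
\end{align*}
then
\begin{align*}
\sum_{T<p\le 2T}\psi(p)e(X/p)\log p\ll \frac{T}{\log T}.
\end{align*}
\end{lemma}

\begin{proof}
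Put $\LL=\log T$. Let $\frac12T^{1/2}\le M\le 2T$, let $I\subseteq(M, 2M]$ be an interval and let $0<|Y|\le |X|$. We claim that for every $\psi_1$ of period $d$ with $|\psi_1|\le 1$,
\begin{align}\label{periodic}
\sum_{v\in I\cap \Z}\psi_1(v)e(Y/v)\ll M\left(\frac{M}{|Y|}+\LL^{-20}\right).
\end{align}
On a residue class modulo $d$ the weight is constant, and we write $v=d(x+\beta)$ with $0\le\beta<1$. Then $x$ runs over at most two intervals of the type in Lemma \ref{integers}, at a scale $\asymp M/d\gg T^{\ep}$. The phase is $(Y/d)/(x+\beta)$, so that $F\asymp |Y|/M$. We apply that lemma with $\ep/4$ in place of $\ep$ and add over the $d$ classes. This gives \eqref{periodic}.

Let $f(m)=\psi(m)e(X/m)$. Up to $O(T^{1/2})$, the sum to be estimated is $\sum_{T<m\le 2T}\Lambda(m)f(m)$. By Vaughan's identity \cite[\S 13.4]{IK} with both parameters equal to $T^{1/3}$, and partial summation, it is bounded by a constant multiple of
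\begin{align}\label{typeI}
\LL\sum_{u\le T^{1/3}}\ \max_{I\subseteq (T/u, \, 2T/u]}\Big|\sum_{v\in I}f(uv)\Big|
\end{align}
plus the absolute values of $O(\LL)$ sums
\begin{align*}
\Sigma=\sum_{\substack{K<u\le 2K, \ M<v\le 2M\\ T<uv\le 2T}}b_uc_vf(uv).
\end{align*}
Here $T^{1/3}\ll K\le M$, $T/4\le KM\le 2T$ and $|b_m|, |c_m|\ll \tau(m)\LL$, with $\tau$ the divisor function.

By \eqref{periodic} with $Y=X/u$, the expression \eqref{typeI} is $\ll T\LL^{-18}$. For $\Sigma$, Cauchy's inequality gives
\begin{align*}
|\Sigma|^2\ll M\LL^5\sum_{u_1, u_2}|b_{u_1}b_{u_2}|\,\Big|\sum_v\psi(u_1v)\overline{\psi(u_2v)}\,e\Big(\frac{X(u_2-u_1)}{u_1u_2v}\Big)\Big|,
\end{align*}
where $v$ runs over a subinterval of $(M, 2M]$. If $u_1\neq u_2$, the inner sum is $\ll MK\LL^{-20}/|u_1-u_2|$ by \eqref{periodic}. Since $2|b_{u_1}b_{u_2}|\le |b_{u_1}|^2+|b_{u_2}|^2$ and $\sum|b_u|^2\ll K\LL^5$, we get
\begin{align*}
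|\Sigma|^2\ll M\LL^5\cdot K\LL^5\cdot (M+MK\LL^{-19})\ll T^2\LL^{-9}.
\end{align*}
The lemma follows.
\end{proof}

\section{Newton Polygons}

The slopes of the Newton polygon of a polynomial with respect to $p$ are the valuations of its roots in $\overline{\Q}_p$, and we argue directly with these. The following lemma is the form of the criterion of Filaseta \cite[Lemma 2]{Fil} that we need.

\begin{lemma}\label{newton}
Let $1\le k\le n$ and let $p$ be a good prime with $p|\Delta'$ and $p\nmid a_0a_n$. Then $G_q(x^\ell)$ has no factor with degree in $[\ell k-\ell+1, \ell k]$.
\end{lemma}

\begin{proof}
Let $\theta$ be a root of $G_q(x^\ell)$. Since $p\nmid a_n$, we have $\nu_p(\theta)\ge 0$. Suppose that $\nu_p(\theta)\ge \frac{1}{\ell k}$. As $p$ is good, every term with $j\ge 1$ in $\sum a_j\theta^{\ell j}/\Delta_j=0$ has positive valuation. This contradicts $p\nmid a_0$. Hence $\nu_p(\theta)<\frac{1}{\ell k}$.

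Since $p|\Delta'$, the reduction of $G_q(x^\ell)$ modulo $p$ is divisible by $x^{\ell(n-k+1)}$. So at most $\ell(k-1)$ roots, counted with multiplicity, have valuation $0$. The product of the roots of a factor with degree in $[\ell k-\ell+1, \ell k]$ would thus be a rational number with valuation strictly between $0$ and $1$, which is impossible.
\end{proof}

We now describe the bad primes. Put
\begin{align*}
w=2+\frac{\log(d(q+2))}{\log k}.
\end{align*}
Under the assumptions of Theorem \ref{primes} we have $2\le w\le \frac14\log k$.

\begin{lemma}\label{bad}
Assume that $w\le \frac14\log k$ and let $\mathcal B$ be the set of bad primes $p\ge \frac32k+1$.
\begin{itemize}
\item[$(i)$] If $p\in\mathcal B$, then $p|\Delta_k$, or $p^2|t_i$ for some $i\le k\log k$.
\item[$(ii)$] $\sum_{p\in \mathcal B}\log p\le c_1(w\log w)k\log k$ with an absolute constant $c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
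Let $p\in\mathcal B$. Choose $j\ge 1$ with $\nu_p(\Delta_j)\ge j/k$, and $i\le j$ with $\nu_p(t_i)$ maximal. By Lemma \ref{erdos} we have $\frac jk\le \nu_p(t_i)+\frac{2j}{3k}$. Therefore
\begin{align}\label{deep}
\nu_p(t_i)\ge \max\left(1, \frac{j}{3k}\right)\ge \max\left(1, \frac{i}{3k}\right).
\end{align}
Put $y=j/k$. Then $t_i\le d(q+2)j\le k^wy$. If $y\ge 1$, it follows from \eqref{deep} that
\begin{align*}
\frac y3\le w+\frac{\log y}{\log k}\le w+\frac{y}{12}.
\end{align*}
So in all cases $j\le 4wk\le k\log k$, and $\log t_i\le 2w\log k$.

Suppose that $(i)$ fails for $p$. Then $m=\nu_p(\Delta_j)\ge 1$ is the number of multiples of $p$ among $t_1, \ldots, t_j$, and the first of these has index greater than $k$. Hence $j>k+(m-1)p\ge mk$, contrary to the choice of $j$. This proves $(i)$. By \eqref{deep},
\begin{align*}
\sum_{p\in\mathcal B}\log p\le 2w\log k\sum_{i\le 4wk}\min\left(1, \frac{3k}{i}\right),
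\end{align*}
and $(ii)$ follows.
\end{proof}

\section{Proof of Theorem \ref{primes} under the assumption \eqref{nsmall}}

Put
\begin{align*}
N=q+n, \quad U=q+k, \quad \del=10^{-3}, \quad T=k/\del, \quad D=T(\log T)^{20}.
\end{align*}
Thus $0<U<N$, $t_n=dN$ and $t_k=dU$. There are three cases. In the first two we have $U\le D(\log k)^2$, so that $t_i<k^2$ for $i\le k\log k$. By Lemma \ref{bad} $(i)$, every prime $p\ge \frac32k+1$ not dividing $\Delta_k$ is then good.

\medskip
\noindent
{\bf Case I:} Let $N\le D(\log k)^2$. Then $n\ll k(\log k)^{22}$.

Suppose first that $d\ge (\log k)^{50}$. As $t_n\ge dk$, Lemma \ref{radical} gives
\begin{align*}
\sum_{p>2k, \ p|\Delta'}\log p\ge 50k\log_2k-O(k).
\end{align*}
A prime $p>2k$ dividing both $\Delta'$ and $\Delta_k$ divides $j-i$ for some $n-k<j\le n$ and $1\le i\le k$ with $p|t_i$. If $n=2k-1$, this forces $i=j=k$ and $p|t_k$. If $n\ge 2k$, then $p$ divides $\binom{n}{2k}\le (en/2k)^{2k}$. So these primes contribute at most $44k\log_2k+O(k)$, and $S\ge k$.

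Now let $d<(\log k)^{50}$. For $m$ coprime to $d$, with $m=1$ or $1\le m\le d/2$, consider the primes $p$ such that
\begin{align}\label{mp}
\frac{d(N-k/4)}{m}<p\le \frac{dN}{m}, \qquad mp\equiv \al \ ({\rm mod} \ d).
\end{align}
For these we have $mp=t_j$ with $n-k/4<j\le n$. If $m=1$, then $p>t_k$ and $p\ge j>\frac74k-1$. If $m\le d/2$, then $p\ge 2(q+j)>n$, so $p$ divides only one of $t_1, \ldots, t_n$. Either way $p$ is a good prime divisor of $\Delta'$ exceeding $k$. Different values of $m$ give different primes.

We count these primes by Lemma \ref{page}. Its error terms, summed over all $m$, are $o(k)$. Let $d_0$ be a large absolute constant. If $d\le d_0$, or if there is no exceptional character, then $m=1$ alone gives $S\ge k/4-o(k)$. Otherwise let $\chi$ be the exceptional character. There are $\varphi(d)/2$ integers $m\le d/2$ coprime to $d$. By the P\'olya-Vinogradov inequality, at least $\varphi(d)/5$ of them satisfy $\chi(m)=-\chi(\al)$. For such $m$ the residue class in \eqref{mp} has $\chi=-1$, so the exceptional term only increases the count. The interval in \eqref{mp} has length at least $k/2$. Hence $S\ge k/10-o(k)$.

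\medskip
\noindent
{\bf Case II:} Let $N>D(\log k)^2$ and $U\le D$. By Lemma \ref{erdos}, $\Delta_k$ is divisible by the part of $k!$ which is coprime to $d$. Separating the primes up to $\log k$ from the others, we see that $\sum_{p|d}\frac{\log p}{p-1}\le \log_2k+O(1)$. Since $\Delta_k\le (dD)^k$, it follows that
\begin{align*}
\sum_{p>2k, \ p|\Delta_k}\log p\le k\log\frac{dD}{k}+k\log_2k+O(k).
\end{align*}
Both $\log(t_n/k)$ and $\frac12\log k$ are at least $\log(dD/k)+2\log_2k$, the latter because $d\le k^{\frac12-\ep}$. So Lemma \ref{radical} gives $S\ge k\log_2k-O(k)\ge k$.

\medskip
\noindent
{\bf Case III:} Let $N>D(\log k)^2$ and $U>D$. In this case $p$ always runs over the primes in $(T, 2T]$. These do not divide $d$. Choose an integer $b$ with $bp\equiv\al$ (mod $d$), and let $\gamma_p$ be the class of $b/d$ in $\R/\Z$. It depends only on $p$ modulo $d$. For an integer $j$ we have
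\begin{align*}
\frac{q+j}{p}-\frac bd=\frac{\al+jd-bp}{dp},
\end{align*}
and this is an integer if and only if $p|\al+jd$. So, if we put
\begin{align*}
x_p=\frac Np-\gamma_p, \qquad y_p=\frac Up-\gamma_p,
\end{align*}
then $\{x_p\}=i/p$, where $i$ is the least non-negative integer with $p|\al+(n-i)d$. The same holds for $y_p$ with $k$ in place of $n$. Hence
\begin{align}\label{window}
p|\Delta' \iff \{x_p\}<\frac kp, \qquad p|\Delta_k \iff \{y_p\}<\frac kp.
\end{align}
Here $\del/2\le k/p<\del$.

Fix, once and for all, smooth functions $W_1, W_2:\R/\Z\to[0, 1]$ as follows. The function $W_1$ is supported in $(0, \del/2)$ and has integral $\mu>0$. The function $W_2(y)$ is $0$ for $\|y\|\le\del$ and $1$ for $\|y\|\ge 2\del$. We shall prove that
\begin{align}\label{unmatched}
\sum_{p|\Delta', \ p\nmid\Delta_k}\log p\ge \frac{\mu T}{3}.
\end{align}
Lemma \ref{overprimes} and \eqref{nsmall} show that, for bounded integers $h_1, h_2$,
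\begin{align}\label{cancel}
\sum_pe(h_1x_p+h_2y_p)\log p=o(T) \quad {\rm if} \quad |h_1N+h_2U|\ge D.
\end{align}

Suppose that $n<7k$. By \eqref{cancel} with $h_2=0$ and the Fourier expansion of $W_1$, we have $\sum_pW_1(x_p)\log p=\mu T+o(T)$. Each prime with $W_1(x_p)\neq 0$ divides $\Delta'$. As $p>n$, it can divide $\Delta_k$ only if $n=2k-1$ and $p|t_k$. Since $\log t_k=o(T)$, we obtain \eqref{unmatched}.

So let $n\ge 7k$ and put $W(x, y)=W_1(x)W_2(y)$. By \eqref{window}, the left side of \eqref{unmatched} is at least $\sum_pW(x_p, y_p)\log p$. Fix $H$ such that the absolute values of the Fourier coefficients $\widehat W(h_1, h_2)$ with $\max(|h_1|, |h_2|)>H$ have sum at most $\mu/100$. Call $(h_1, h_2)\in\Z^2$ \emph{resonant} if
\begin{align*}
0<\max(|h_1|, |h_2|)\le H \quad {\rm and} \quad |h_1N+h_2U|<D.
\end{align*}
Two linearly independent resonant vectors would give $N\le 2HD$, which is false. So if resonant vectors exist, they are multiples of one primitive resonant vector $(-g', g)$. We have $g\neq 0$ since $N>D$, and we take $g\ge 1$. If there are no resonant vectors, we put $(g, g')=(2, 1)$. Define
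\begin{align*}
W^*(x, y)=\int^1_0W(x+g\theta, \ y+g'\theta)\,d\theta.
\end{align*}
The Fourier series of $W-W^*$ consists of those terms of the series of $W$ for which $h_1g+h_2g'\neq 0$. None of these is resonant. Therefore \eqref{cancel} gives
\begin{align*}
\sum_pW(x_p, y_p)\log p\ge \sum_pW^*(x_p, y_p)\log p-\frac{\mu T}{100}-o(T).
\end{align*}
For \eqref{unmatched} it is thus enough to show that
\begin{align}\label{star}
\sum_pW^*(x_p, y_p)\log p\ge \frac{\mu T}{2}-o(T).
\end{align}

Let $g\ge 2$. Replacing $\theta$ by $\theta+i/g$ for $0\le i<g$ leaves $W_1(x+g\theta)$ unchanged, while $y+g'\theta$ runs through $g$ equally spaced points of $\R/\Z$. At most $\lceil 4\del g\rceil\le g/2$ of these points lie at a distance less than $2\del$ from $0$. Hence $W^*\ge\mu/2$ everywhere, and \eqref{star} holds.

Let $g=1$, so that $|U-g'N|<D$. As $D<U<N$, we must have $g'=1$ and $n-k<D$. Then
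\begin{align*}
W^*(x_p, y_p)=\int^1_0W_1(\theta)W_2\Big(\theta-\frac{n-k}{p}\Big)d\theta,
\end{align*}
which equals $\mu$ when $\|(n-k)/p\|\ge 3\del$. Consider the real $t\in(T, 2T]$ with $\|(n-k)/t\|<3\del$. Since $(n-k)/t\ge 3\del$, the integer $z$ nearest to $(n-k)/t$ is positive, and $z\ge (n-k)/(3T)$. For a given $z$ these $t$ fill an interval of length at most $7\del(n-k)/z^2$. So they form $O((\log T)^{20})$ intervals of total length at most $42\del T$. By the prime number theorem with the classical error term, the sum of $\log p$ over these intervals is at most $42\del T+o(T)$. This proves \eqref{star}, and with it \eqref{unmatched}.

By Lemma \ref{bad} $(i)$, a prime counted in \eqref{unmatched} is good unless $p^2|\al+id$ for some $1\le i\le k\log k$. We show that this happens for only $O(k/(\log k)^2)$ primes. Note that $\al>0$ since $U>D$.

If $\al\le k^2(\log k)^{10}$, then $\al+id=mp^2$ with $m\ll (\log k)^{10}$. For each $m$ the prime $p$ is confined to an interval of length at most $d\log k$. This leaves $O(d(\log k)^{11})$ primes, which is acceptable. Let $\al>k^2(\log k)^{10}$. The primes in question satisfy $\|\al/p^2\|\le k^{-1/2}$. By the Erd\H{o}s-Tur\'an inequality, the number of integers $x\in(T, 2T]$ with $\|\al/x^2\|\le k^{-1/2}$ is
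\begin{align*}
\ll \frac{T}{(\log k)^2}+\sum_{1\le h\le(\log k)^2}\frac1h\Big|\sum_{T<x\le 2T}e\Big(\frac{h\al}{x^2}\Big)\Big|.
\end{align*}
Here $(\log k)^{10}\ll h\al/T^2\le N$. So Lemma \ref{integers} with $\kappa=2$ shows that the whole expression is $O(k/(\log k)^2)$.

We conclude from \eqref{unmatched} that $S\ge \mu T/4=250\mu k$. In all three cases, therefore, $S\ge \eta k$ with $\eta=\min(\frac{1}{11}, 250\mu)$. \qed

\section{Proof of Theorem \ref{primes} under the assumption \eqref{qsmall}}

If $\log n\le(\log k)^{6/5}$, then \eqref{qsmall} implies \eqref{nsmall}, and Section 4 applies. So we suppose that
\begin{align}\label{contra}
\log n>(\log k)^{6/5} \quad {\rm and} \quad S<k,
\end{align}
and derive a contradiction. Put
\begin{align*}
R=\Big\lfloor\frac{\log_2k}{40\log_3k}\Big\rfloor, \qquad c=\frac{1}{400c_1},
\end{align*}
with $c_1$ as in Lemma \ref{bad}. By \eqref{qsmall} we have $w\le 3+c\log_2k/(\log_3k)^2$, and hence $w\log w\le 2c\log_2k/\log_3k$. Now Lemma \ref{bad} $(ii)$ and \eqref{contra} give
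\begin{align}\label{few}
\sum_{p>2k, \ p|\Delta'}\log p\le \frac14Rk\log k.
\end{align}
Write each term $t$ of $\Delta'$ as
\begin{align*}
t=s\,p_1^{v_1}\cdots p_r^{v_r}, \qquad s=s(t), \quad 2k<p_1<\cdots<p_r, \quad v_i\ge 1.
\end{align*}
The set $\mathcal T$ in \eqref{T} has at least $3k/4$ elements. At most $k/4$ of them have $s>k^4$. By \eqref{few}, at most $k/4$ have $p_1\cdots p_r>k^R$. Hence there is a set $\mathcal T'$ of at least $k/4$ terms with
\begin{align*}
s\le k^4\le k^R, \qquad p_1\cdots p_r\le k^R, \qquad r\le R.
\end{align*}
All the exponents satisfy $v_i\le \log t_n\le w\log k+\log n\le(\log n)^2$.

Let $t\neq t'$ be in $\mathcal T'$, and mark the data of $t'$ by dashes. Both terms exceed $d(n-k)$ and they differ by less than $dk$. Thus
\begin{align}\label{close}
0<|\log(t/t')|\le \frac{k}{n-k}\le n^{-1/2}.
\end{align}
The primes $p_i$ and $p_i'$ are all distinct and do not divide $ss'$. This gives the multiplicative independence required in the two applications of Lemma \ref{logs} below, where $s/s'$ is to be left out if it equals $1$.

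We first bound the exponents. We have
\begin{align*}
\log(t/t')=\log(s/s')+\sum v_i\log p_i+\sum v_i'\log(1/p_i').
\end{align*}
Apply Lemma \ref{logs} with $m\le 2R+1$, $E=e$, $A=k^{3R}$ and $B=(\log n)^2$. Together with \eqref{close} it gives $\log n\le 4(\log k)^{4R+2}\log_2n$. Therefore $\log_2n\le(\log_2k)^2$, and every exponent satisfies
\begin{align*}
v_i\le V:=\exp(2(\log_2k)^2).
\end{align*}

Now let $E=k^{1/(2R+2)}$, and attach to each $t\in\mathcal T'$ the data
\begin{align*}
r; \quad v_1, \ldots, v_r; \quad \lfloor E\log s\rfloor, \ \lfloor E\log p_1\rfloor, \ldots, \lfloor E\log p_r\rfloor.
\end{align*}
The number of possibilities is at most
\begin{align*}
(R+1)V^R(2ER\log k)^{R+1}=k^{1/2}\exp\left(O((\log_2k)^3)\right)<\frac k4.
\end{align*}
So two distinct terms $t, t'\in\mathcal T'$ have the same data. For them
\begin{align*}
\log(t/t')=\log(s/s')+\sum^r_{i=1}v_i\log(p_i/p_i'),
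\end{align*}
and each logarithm on the right has absolute value at most $1/E$. Since $E\ge \max(V, 2R^2+2R)$, we may apply Lemma \ref{logs} with $m\le R+1$, $A=k^R$ and $B=E$. Here $\log A/\log E=2R^2+2R$. By \eqref{close},
\begin{align*}
\frac12\log n\le \left(2^{26}(R+1)^3(2R^2+2R)\right)^{R+1}\log E\le R^{6R}\log k\le(\log k)^{23/20}.
\end{align*}
This contradicts \eqref{contra}. \qed

\section{Proof of Theorems \ref{general} and \ref{main}}

\subsection*{Proof of Theorem \ref{general}}
By Theorem \ref{primes}, the product of the good primes $p>k$ dividing $\Delta'$ is at least $e^{\eta k}$. So one of them does not divide $a_0a_n$, and Lemma \ref{newton} applies. \qed

\subsection*{Proof of Theorem \ref{main}}
We may assume that $\ep<1$. Define $\ep'\in(0, \frac14)$ by $\frac12-\ep'=\frac{1}{2+\ep}$. Choose $k_1\ge k_0(\ep')$ so that the exponent in \eqref{qsmall} exceeds $1/\ep$ for all $k\ge k_1$, and put
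\begin{align*}
B=\max(k_1, \ d^{2+\ep}, \ |q|^{\ep}).
\end{align*}
Suppose that $G_q(x^\ell)$ has a factor of degree $K$ with $\ell B<K\le \ell n/2$. Then $k=\lceil K/\ell\rceil$ satisfies $k>B$ and $n\ge 2k-1$. Hence \eqref{basic}, with $\ep'$ for $\ep$, and \eqref{qsmall} both hold. This contradicts Theorem \ref{general}. So every factor of degree at most $\ell n/2$ has degree at most $\ell B$.

Let $n\ge 4B$. If all the irreducible factors had degree at most $\ell B$, then a product of some of them would have degree in $(\ell B, 2\ell B]$, which has just been excluded. Hence one irreducible factor has degree greater than $\ell n/2$, and its cofactor has degree at most $\ell B$. The theorem follows with $C=4k_1$, the assertion being trivial for $n<4B$. \qed

\section{Proof of Theorem \ref{linear}}

As in the numerical examples of \cite{LNS}, we prescribe a root and solve a linear equation for the $a_j$. For each prime $p$ we shall choose an integer $\rho_p\ge 0$, zero for all but finitely many $p$, such that
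\begin{align*}
\phi_p(j)=j\rho_p-\nu_p(\Delta_j), \qquad 0\le j\le n,
\end{align*}
takes its least value at some $j$ with $0<j<n$. Let $r=\prod p^{\rho_p}$ and $b_j=r^j\Delta_n/\Delta_j$. Then $\nu_p(b_j)=\nu_p(\Delta_n)+\phi_p(j)$, so $\gcd(b_1, \ldots, b_{n-1})$ divides $b_0$ and $b_n$. Hence $G_q(r)=\sum a_jb_j=0$ can be solved in integers $a_1, \ldots, a_{n-1}$.

It remains to choose the $\rho_p$. None of the five families contains $n=3$ or $n=4$. Thus $n\ge 5$, and $t_n\le 4n+3\le 3^{(n+1)/2}$. Note that $\phi_p(0)=0$.

If $p\nmid t_n$, take $\rho_p=0$. The least value is then taken at $j=n-1$.

If $p$ is odd and $p|t_n$, take $\rho_p=1$. Either $t_1=p$, or $q=\frac14$, $p=3$ and $t_2=9$. So $\phi_p(1)=0$ or $\phi_p(2)=0$. By Lemma \ref{erdos},
\begin{align*}
\phi_p(n)\ge n-\frac{n-1}{2}-\frac{\log t_n}{\log 3}\ge 0,
\end{align*}
as required.

Finally let $p=2$ divide $t_n$. If $q=\frac13$, take $\rho_2=2$. Then $\phi_2(1)=0$, and $\phi_2(n)\ge n+1-\log t_n/\log 2\ge 0$. If $q=\frac23$ and $t_n=2^a5^{b+1}$ with $a\ge 1$, take $\rho_2=1$. Then $\phi_2(2)=-1<\phi_2(0)$. Also $n\ge 2^a$, and $\nu_2(t_{n-i})=\nu_2(i)$ for $0<i<2^a$. The last $2^a$ terms therefore have total valuation $2^a-1$, so that $\phi_2(n-2^a)=\phi_2(n)-1$. Thus the least value is taken neither at $0$ nor at $n$. \qed

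\end{document}
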